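\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\barm}{\overline{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Up}{\Upsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
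\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[An absolute mass tractor]{An absolute mass tractor for all asymptotically locally hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every asymptotically locally hyperbolic metric in dimension $n\geq3$ we associate a symmetric tractor on the conformal infinity. It is given by a universal local formula, and its differences are the relative mass cocycle of \v Cap and Gover. No reference metric, conformal flatness, or further curvature or decay condition is needed. The tractor has rank $2$ for even $n$ and rank $(n+1)/2$ for odd $n$, and we prove that these ranks are the smallest possible.

We determine when the tractor reduces to a mass density. This happens for all metrics that are conformally Einstein to order $n-1$, with arbitrary conformal infinity. The cocycle extends to pairs of metrics that agree to order $n-1$. Both orders are optimal. For boundaries of constant curvature, integration recovers the mass of Chru\'sciel and Herzlich for all smooth conformally compact metrics that satisfy their conditions.
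\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The mass of an asymptotically hyperbolic manifold, as defined by X.\ Wang \cite{Wang} and by P.T.\ Chru\'sciel and M.\ Herzlich \cite{CH}, measures the deviation of a metric from a model. One needs a suitable model, and the metric has to approach it fast enough. A general asymptotically locally hyperbolic (ALH) metric satisfies neither requirement. Its conformal infinity is arbitrary, and its curvature tends to $-1$ only to first order in a defining function.

A.\ \v Cap and A.R.\ Gover \cite{CG} found that mass \emph{differences} make sense in this generality, and that they are local on the boundary. For two ALH metrics $g$ and $h$ on an $n$-manifold that agree to order $n$, they constructed an $(n-1)$-form $c(g,h)$ on the conformal infinity with values in the standard tractor bundle, and proved that $c$ is a cocycle. If $h$ locally agrees to order $n$ with a hyperbolic metric, they obtained an absolute invariant $c(h)$. This is a \emph{primitive} of the cocycle, that is $c(h)-c(g)=c(g,h)$, and it is equivariant under diffeomorphisms. Their hypothesis forces the boundary to be conformally flat. In Section 3.8 of \cite{CG} they raise the question whether this restriction is essential.

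In this article we remove the hypothesis altogether. Put
\begin{equation}\label{kn}
k_n=2\quad\text{for even $n$},\qquad k_n=\tfrac{n+1}2\quad\text{for odd $n$}.
\end{equation}
Our main result, Theorem \ref{main}, associates to \emph{every} ALH metric $h$ a symmetric tractor $\bM(h)$ of rank $k_n$ on the boundary. It is a polynomial local invariant of $h$, it vanishes for Einstein metrics, and it satisfies $\bM(h)-\bM(g)=\bX^{k_n-1}\otimes c(g,h)$, where $\bX$ is the canonical tractor. The higher rank cannot be avoided. Theorem \ref{sharp} shows that no local primitive which depends differentiably on the metric has rank below $k_n$. In particular, the most direct generalization of the result of \cite{CG}, a natural standard-tractor-valued invariant of all ALH metrics, does not exist in any dimension.

The upper components of $\bM(h)$ depend only on the conformal class of $h$. For even $n$ they are determined by one trace-free symmetric tensor $T$. For odd $n$ they are governed by the trace-free second fundamental form of the boundary and, once this vanishes, by $T$. When these tensors vanish, we get an absolute invariant of exactly the type considered in \cite{CG}. By Theorem \ref{einstein} this includes all metrics that are conformally Einstein to order $n-1$. Such metrics exist for every conformal infinity, so conformal flatness is not essential. The same theorem extends the cocycle to pairs that agree to order $n-1$, and shows that neither order can be lowered. If one gives up naturality, then an equivariant standard-tractor-valued primitive exists on each single class of metrics, see Proposition \ref{class}.

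The comparison with the classical mass in \cite{CG} assumes decay of order $n$. Theorem \ref{mass} shows that $\bM(h)$ reproduces the mass integrals of \cite{CH} for every order $N>n/2$, under their condition on the scalar curvature. The local identity behind this fails for $N\leq n/2$, whichever natural mass aspect is used (Proposition \ref{threshold}).

The construction starts from a mass aspect that depends on a metric in the conformal infinity. We encode this dependence in a polynomial on the cotangent spaces of the boundary, which is the same as a symmetric tractor of high rank. Two conformally invariant operators then remove components of this polynomial without affecting mass differences. This step follows the idea of the curved Casimir method of \cite{CS,CGS}. The components that survive are shown to be unavoidable by a computation on hyperbolic space.

Apart from \cite{CG}, the closest earlier work is that of Gover, Kopi\'nski and Waldron \cite{GKW1}, which builds on \cite{GP}. They construct invariant Neumann data for the singular Yamabe problem, at the order of the mass, for $n=3$ with umbilic boundary and for $n=4$ with umbilic, Fialkow-flat boundary. In \cite{GKW2} the case $n=3$ is used to define anti-de Sitter charges without a reference metric. Relative to a model, the behavior of the mass aspect under changes of chart is studied in \cite{CDG,CGNP}. Gicquaud and Sakovich \cite{GS} do this for round conformal infinity and metrics of very low regularity. Our tensor $T$ is a conformal fundamental form in the sense of Blitz, Gover and Waldron \cite{BGW}. The difference between even and odd dimensions has a counterpart in the non-existence theorem of Blitz \cite{Blitz} for such forms.

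As in \cite{CG}, all conformal compactifications are assumed to be smooth up to the boundary.

\section{Setup and symmetric tractors}\label{s2}

\subsection{ALH metrics and natural tensors}\label{s2.1}
Let $\barm$ be a manifold of dimension $n\geq3$ with interior $M$ and boundary $\partial M$. We put $d:=n-1$ and let $\rho$ be a defining function for $\partial M$. A Riemannian metric $h$ on $M$ is \emph{ALH} if $\rho^2h$ extends to a metric on $\barm$ for which $d\rho$ has length one along $\partial M$. The induced conformal class on $\partial M$ is the \emph{conformal infinity}, and we call its elements \emph{scales}. For a covariant two-tensor $e$ on $M$, we write $|e|=\cO(\rho^N)$ if $\rho^{2-N}e$ is smooth up to the boundary. Two ALH metrics \emph{agree to order $N$}, written $g\approx_Nh$, if $|h-g|=\cO(\rho^N)$. This is the relation $\sim_{N-2}$ of \cite{CG}.

For each scale $\ga$ there is, near $\partial M$, a unique defining function $r$ such that $r^2h$ induces $\ga$ and $|dr|_{r^2h}=1$, see \cite[Lemma 2.1]{Gr1}. The gradient flow of $r$ gives a collar on which
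\begin{equation}\label{nf}
h=r^{-2}(dr^2+h(r)),\qquad h(r)\sim\ga+rh_1+r^2h_2+\cdots.
\end{equation}
The Taylor series of $r$ and of the collar are found order by order. If $g\approx_Nh$, this shows that the two collars agree modulo $\cO(\rho^{N+1})$ and that $g_j=h_j$ for $j<N$. A ring will denote the trace-free part. The tensor $\mathring h_1$ is a non-zero multiple of the trace-free second fundamental form, so $\partial M$ is \emph{umbilic} if and only if $\mathring h_1=0$.

Let $R_h$ be the scalar curvature, $E_h:=\Ric_h+(n-1)h$ and $\nu:=-r\partial_r$. With $W:=h(r)^{-1}r\partial_rh(r)$, the level sets of $r$ have shape operator $\operatorname{id}-\frac12W$. The Riccati and Gauss equations read
\begin{gather}
E_h(\nu,\nu)=(1-\tfrac12r\partial_r)\tr W-\tfrac14\tr W^2,\label{Enn}\\
R_h+nd=r^2R_{h(r)}+(n-r\partial_r)\tr W-\tfrac14(\tr W)^2-\tfrac14\tr W^2.\label{scal}
\end{gather}

\begin{definition}
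A \emph{natural tensor of level $l$} is a universal linear combination of contractions of products of $\ga$, $\ga^{-1}$, $\nabla^i\mathrm{Rm}_\ga$ and $\nabla^ih_j$, in which each term has total level $l$. Here $\nabla$ is the Levi-Civita connection of $\ga$, and the four kinds of factors have levels $0$, $0$, $i+2$ and $i+j$.
\end{definition}

By Weyl's invariant theory, a tensor is natural if it is given in all coordinates by the same polynomials in $\ga^{-1}$ and the jets of $\ga$ and the $h_j$. Its level can be read off from a constant rescaling of $\ga$. This applies to all the order by order constructions below. We will often use that a natural vector of level $n-1$ cannot involve $h_{n-1}$, since no vector can be formed from $h_{n-1}$ alone.

We write $\cE[w]$ for the densities of weight $w$ on $\partial M$, with the conventions of \cite{BEG}, and move indices with the conformal metric $\mathbf g_{ab}$. Sections of $\cE[-d]$ take the place of $(n-1)$-forms. A natural tensor of level $l$ with $s$ upper indices is given the weight $-l-s$. It is then unaffected by constant rescalings. A change of scale is always written as $\hat\ga=e^{2\om}\ga$, with $\Up=d\om$. For $d\geq3$ the Schouten tensor of $\ga$ changes by
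\begin{equation}\label{Rho}
\hat\Rho_{ab}=\Rho_{ab}-\nabla_a\Up_b+\Up_a\Up_b-\tfrac12|\Up|^2\mathbf g_{ab}.
\end{equation}
The variation formula behind the next lemma is well known \cite{ISTY,Gr2}.

\begin{lemma}\label{change}
(1) A natural tensor of level $l$ for $\hat\ga$ is a universal polynomial of level $l$ in natural tensors for $\ga$ and the $\nabla^i\Up$, where $\nabla^i\Up$ has level $i+1$.

(2) The tensor $-h_2$ obeys \eqref{Rho}, also for $d=2$.

(3) If $g_i=h_i$ for all $i<j$ in one scale, then this holds in all scales, and $h_j-g_j\in\Gamma(\cE_{(ab)}[2-j])$ is independent of the scale.
\end{lemma}
\begin{proof}
Consider the scales $e^{2t\om}\ga$. Linearizing $|dr|_{r^2h}=1$ shows that $\dot r=\om r$ at $t=0$, with $\om$ extended constantly in $r$. So the collar moves by a vector field $-\om r\partial_r+Y$ with $Y$ tangential and $Y|_{r=0}=0$. The absence of mixed terms in \eqref{nf} gives $\partial_rY=rh(r)^{-1}\Up$, and hence
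\[
\dot h(r)=\om(2-r\partial_r)h(r)+\mathcal L_Yh(r),\qquad Y=\int_0^rs\,h(s)^{-1}\Up\,ds.
\]
The first term is absorbed by the weights. The coefficient of $r^j$ in the second has level $j$ and involves only the $h_i$ with $i\leq j-2$. Integration in $t$ and induction on $j$ give (1) and (3). For $j=2$ the coefficient is $\nabla\Up$, which integrates to (2).
\end{proof}

\subsection{The relative cocycle}\label{s2.2}
In a scale, the standard tractor bundle $\cT$ of $\partial M$ is $\cE[1]\oplus\cE_a[1]\oplus\cE[-1]$. A triple $(\sigma,\eta_a,\zeta)$ has square norm $2\sigma\zeta+|\eta|^2$, and a change of scale maps it to
\begin{equation}\label{trac}
(\sigma,\ \eta_a+\Up_a\sigma,\ \zeta-\Up^a\eta_a-\tfrac12|\Up|^2\sigma).
\end{equation}
The canonical tractor is $\bX=(0,0,1)\in\Gamma(\cT[1])$. All this makes sense for $d\geq2$, and we will not need the tractor connection.

Let $g\approx_nh$ and write $h=g+\rho^{n-2}\eta$. By \cite[Section 3.7]{CG}, the cocycle is $c(g,h)=\sm(g,h)\bX$, where $\sm(g,h)\in\Gamma(\cE[-n])$ is given, in the scale induced by $\bar g=\rho^2g$, by the boundary value of
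\begin{equation}\label{coc1}
\tfrac n2\tr_{\bar g}\eta-\tfrac12\eta(\bar\nu,\bar\nu).
\end{equation}
Here $\bar\nu$ is the unit normal for $\bar g$. It is proved there that $c(g,h)$ does not change if $h$ is pulled back by a diffeomorphism that equals the identity modulo $\cO(\rho^{n+1})$. Identifying the collars of $g$ and $h$, we get in any scale
\begin{equation}\label{coc2}
\sm(g,h)=\tfrac n2\tr(h_n-g_n).
\end{equation}

\subsection{Symmetric tractors as polynomials}\label{s2.3}
A \emph{polynomial field} $F$ assigns to each scale $\ga$ a polynomial $F_\ga(x,\xi)$ in $\xi\in T_x^*\partial M$, smooth in $x$ and with values in a weighted tensor bundle, such that
\begin{equation}\label{shift}
F_{\hat\ga}(x,\xi)=F_\ga(x,\xi+\Up(x)).
\end{equation}
Unless stated otherwise, the values lie in $\cE[-n]$. We call $F$ \emph{constant} if it is independent of $\xi$, so that it is just a density. We call it \emph{natural} if its coefficient of degree $j$ is a natural tensor of level $n-j$ for each $j$.

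Every polynomial is a unique sum of components $|\xi|^{2q}H_p(\xi)$ with $H_p$ harmonic and homogeneous of degree $p$. Such a component has \emph{type} $(p,q)$, \emph{rank} $k=p+q$ and degree $k+q$. We order the types first by rank and then by degree. The polynomials with components of rank at most $k$ are those of degree at most $k$ in the variables $\xi_a$ and $|\xi|^2$. This property is stable under translations, so it defines a vector bundle $\cP_k$.

By \eqref{trac}, the null tractor $Y_\xi=(1,-\xi,-\frac12|\xi|^2)\in\cT[-1]$ is represented by $Y_{\xi-\Up}$ in the scale $\hat\ga$. Trace-free symmetric $k$-tractors are the same as homogeneous polynomials of degree $k$ on the null cone, and the multiples of the $Y_\xi$ are dense in that cone. Hence evaluation on $(Y_\xi,\dots,Y_\xi)$ is an isomorphism
\[
S^k_0\cT[k-n]\cong\cP_k,
\]
which sends $m\bX^k$ to the constant $m$. We use it without further mention.

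Put $\partial^a=\partial/\partial\xi_a$ and $\partial^2=\partial^a\partial_a$. On type $(p,q)$ one has
\begin{equation}\label{lap}
|\xi|^2\partial^2F=2q(2k+d-2)F.
\end{equation}
So $\partial^2$ lowers the rank by one. The operator $\partial^a$ does not raise the rank, and multiplication by $\xi_a$ or $|\xi|^2$ raises it by at most one.

For $n\geq4$, let $\Rho$ be the Schouten tensor. For $n=3$, let $\Rho$ be a symmetric natural tensor of level two that obeys \eqref{Rho}. A choice will be made in Section \ref{s3.1}. Following Graham, see \cite[Chapter 8]{FG}, call a scale \emph{normal at $x$} if $\nabla_{(a_1}\cdots\nabla_{a_i}\Rho_{bc)}(x)=0$ for $0\leq i\leq n-2$.

\begin{lemma}\label{poly}
Let $\mu$ be a natural scalar of level $n$. Put $F_\ga(x,\xi):=\mu_{\hat\ga}(x)$, where $\hat\ga$ is normal at $x$ and $\Up(x)=\xi$. Then $F$ is a well-defined natural polynomial field of degree at most $n$.
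\end{lemma}
\begin{proof}
By \eqref{Rho}, the $i$-th condition for $\hat\ga$ prescribes the symmetrization of $\nabla^{i+2}\om(x)$ as a polynomial of level $i+2$ in natural tensors and lower derivatives of $\Up$. So $\hat\ga$ exists. By induction and the Ricci identity, $\nabla^i\Up(x)$ is a universal polynomial of level $i+1$ in $\xi$ and natural tensors for $i\leq n-1$. Now apply Lemma \ref{change}(1). Equation \eqref{shift} holds by definition.
\end{proof}

\subsection{Lowering the rank}\label{s2.4}
On a weighted tensor bundle, write the change of connection as $\hat\nabla_a=\nabla_a+\Gamma_a(\Up)$. For polynomial fields with values in that bundle, define
\begin{equation}\label{H}
\cH_a:=\nabla_a+\Rho_{ab}\partial^b+\cH^+_a,\qquad
\cH_a^+:=\xi_a\xi_b\partial^b-\tfrac12|\xi|^2\partial_a+\Gamma_a(\xi),
\end{equation}
where $\nabla$ acts on the coefficients. If $\Up(x)=\xi$ and $\hat\Rho(x)=0$, then \eqref{Rho}, \eqref{shift} and the chain rule give
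\[
(\cH_aF)_\ga(x,\xi)=\hat\nabla_a\big(F_{\hat\ga}(\,\cdot\,,0)\big)(x).
\]
The right hand side does not refer to $\ga$, so $\cH_aF$ is again a polynomial field. The same is clearly true for $\partial^aF$. Hence we obtain conformally invariant operators on $\cE[-n]$-valued polynomial fields,
\[
K:=\cH_a\partial^a,\qquad L:=\cH^a\cH_a\partial^2.
\]
Both annihilate constants and preserve naturality.

\begin{lemma}\label{eigen}
Fix a scale and let $F$ have type $t=(p,q)$ and rank $k$. Put
\[
\beta_t=k(k-2)-q(d-q),\qquad \lambda_t=q(q-d)(2k+d-2)(2k-n-1).
\]
Then $KF-\beta_tF$ and $LF-\lambda_tF$ have rank at most $k$ and smaller degree than $F$.
\end{lemma}
\begin{proof}
The operator $\cH^+$ raises the degree by one and the rank by at most one. The other two terms in \eqref{H} raise neither. Since $\partial^a$ does not raise the rank and $\partial^2$ lowers it, it suffices to compute $\cH^+_a\partial^aF$ and $\cH^{+a}\cH^+_a\partial^2F$.

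Recall that $\Gamma_a(\xi)G=w\xi_aG$ for a scalar, $\Gamma_a(\xi)G^a=(w+d)\xi_aG^a$ for a vector and $\Gamma^a(\xi)G_a=(w+d-2)\xi^aG_a$ for a covector of weight $w$. With $j=k+q$, equation \eqref{lap} gives
\[
\cH^+_a\partial^aF=\big(j(j-2)-q(2k+d-2)\big)F=\beta_tF.
\]
For a scalar $G$ of weight $w$ and type $(p,q)$, it gives
\begin{align*}
\cH^{+a}\cH_a^+G&=\big((j+w+d-1)\xi^a-\tfrac12|\xi|^2\partial^a\big)\big((j+w)\xi_aG-\tfrac12|\xi|^2\partial_aG\big)\\
&=(w+q)(w+k+\tfrac d2-1)|\xi|^2G.
\end{align*}
Apply this to $\partial^2F$, which has weight $1-d$ and type $(p,q-1)$. Using \eqref{lap} once more, we get $\lambda_tF$.
\end{proof}

For odd $n$ we put $t_*:=(2,\frac{n-3}2)$. This type has rank $k_n$ and degree $n-1$.

\begin{prop}\label{proj}
There is a universal polynomial $\Pi$ in $K$ and $L$, with constant term one, such that the following holds for each polynomial field $F$ of degree at most $n$.

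(1) If $n$ is even or $n=3$, then
\begin{equation}\label{normal}
(\Pi F)_\ga(\xi)=m_\ga+2\xi_a\nabla_bT^{ab}+T^{ab}\xi_a\xi_b,
\end{equation}
where $T\in\Gamma(\cE^{(ab)_0}[-n])$ is independent of the scale.

(2) If $n\geq5$ is odd, then only types $t\leq t_*$ occur in $\Pi F$. If the component of type $t_*$ vanishes, then \eqref{normal} holds.

In all cases $\Pi F$ is a section of $\cP_{k_n}$ of degree at most $n-1$.
\end{prop}
\begin{proof}
A type of degree at most $n$ has $q\leq n/2<d$. So $\lambda_t=0$ only if $q=0$ or $2k=n+1$. In both cases one finds $\beta_t=p(p-2)$, and in the second case $p\geq1$ because the degree is $n+1-p$. Hence $\beta_t=\lambda_t=0$ exactly for $(0,0)$, $(2,0)$ and, for odd $n$, $t_*$. For the other types of degree at most $n$, put $\Pi_t=1-L/\lambda_t$ if $\lambda_t\neq0$, and $\Pi_t=1-K/\beta_t$ otherwise. Let $\Pi$ be the composition of the $\Pi_t$, with the larger types acting first.

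By Lemma \ref{eigen}, no factor raises the degree or the largest type that occurs. If only types $\leq t$ occur in a field, then $\Pi_t$ removes the type $t$. For odd $n\geq5$ the process therefore leaves only types $\leq t_*$, and the later factors do not change the component of type $t_*$. If this component vanishes, or if we are in case (1), the process continues until only $(2,0)$, $(0,1)$, $(1,0)$ and $(0,0)$ remain.

The types $(2,0)$ and $(0,1)$ have the same degree, so $\Pi_{(0,1)}$ removes the latter. We are left with $G=m+G^a\xi_a+T^{ab}\xi_a\xi_b$ with $T$ trace-free. By \eqref{H},
\[
KG=\nabla_aG^a+2\Rho_{ab}T^{ab}+(2\nabla_bT^{ab}-G^a)\xi_a,
\]
so the last factor $\Pi_{(1,0)}=1+K$ produces \eqref{normal}. The leading coefficient $T$ is independent of the scale by \eqref{shift}.
\end{proof}

\section{The mass tractor}\label{s3}

\subsection{A mass aspect in a scale}\label{s3.1}
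We first separate $h$ from its conformal class, using the formal solution of the singular Yamabe problem \cite{ACF,GW}. For $h'=e^{2u}h$ one has
\[
R_{h'}=e^{-2u}\big(R_h-2d\,\Delta_hu-d(d-1)|du|^2_h\big),
\]
and $(\Delta_h-n)(r^sa)=(s-n)(s+1)r^sa+\cO(r^{s+1})$ for smooth $a$. Solving order by order, we find $u=\cO(r)$, unique modulo $\cO(r^n)$, such that
\begin{equation}\label{B}
R_{h'}+nd=\cB\,r^n+\cO(r^{n+1}).
\end{equation}
The obstruction $\cB\in\Gamma(\cE[-n])$ is natural, and it is independent of $u$ and of the scale. Up to $\approx_n$, the metric $h'$ depends only on the conformal class of $h$. For $n=3$ we fix $\Rho:=-h'_2$ from now on.

Next we need an invariant version of the $n$-th Taylor coefficient of $u$. It is an instance of the residue construction of Juhl \cite{Juhl}. Let $f\in\Gamma(\cE[1])$ have compact support. By the formula for $\Delta_h-n$, there is a function $V_f$ with $rV_f$ smooth, $rV_f|_{\partial M}=f$ and $(\Delta_h-n)V_f=\cO(r^{n-1})$. It is unique modulo $\cO(r^{n-1})$, these conditions do not depend on the scale, and we may give it compact support in $\barm$. Define $\delta_hu\in\Gamma(\cE[-n])$ by
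\[
\int_{\partial M}f\,\delta_hu=\text{coefficient of $\log(1/\epsilon)$ in }\int_{r>\epsilon}uV_f\,\vol_h.
\]
As $u=\cO(r)$, the ambiguity in $V_f$ does not matter. The logarithmic coefficient does not depend on the defining function, since the integral over the region between $\{r=\epsilon\}$ and $\{\hat r=\epsilon\}$ has an expansion in powers of $\epsilon$. The relevant Taylor coefficients of $rV_f$ are natural differential operators applied to $f$. Integration by parts therefore shows that $\delta_hu$ is $u_n$ plus natural differential operators applied to the Taylor coefficients $u_1,\dots,u_{n-1}$.

In the spirit of the formula for the mass in terms of the Ricci tensor \cite{Herz}, we define
\begin{equation}\label{mu}
\mu_\ga(h):=-\tfrac1{n-2}\,[E_{h'}(\nu,\nu)]_n-(n^2-1)\,\delta_hu.
\end{equation}
Here $\nu$ and the $n$-th Taylor coefficient $[\ ]_n$ refer to the collar of $h'$ and $\ga$.

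\begin{lemma}\label{aspect}
The scalar $\mu_\ga(h)$ is independent of the choice of $u$, and it is natural of level $n$. Moreover:

(1) If $g\approx_nh$, then $\mu_\ga(h)-\mu_\ga(g)=\sm(g,h)$.

(2) If $|E_h|=\cO(\rho^{n+1})$, then $\mu_\ga(h)=0$.

(3) If $g$ and $h$ are conformal, then $\mu_\ga(h)-\mu_\ga(g)$ is independent of $\ga$.
\end{lemma}
\begin{proof}
By \eqref{Enn}, the first term in \eqref{mu} is $\frac n2\tr h'_n$ plus a polynomial in $h'_1,\dots,h'_{n-1}$. If we add $ar^n$ to $u$, then by \eqref{coc2} and \eqref{coc1} this term increases by $(n^2-1)a$, while $\delta_hu$ increases by $a$. So $\mu$ is well defined. Choosing $u_n=0$ shows that it is natural.

In (1) we can use the same $u$ and the same $V_f$ for both metrics. Since $uV_f$ is bounded and $\vol_h=(1+\cO(r^n))\vol_g$, we have $\delta_hu=\delta_gu$. So the difference is $\sm(e^{2u}g,e^{2u}h)$, which equals $\sm(g,h)$ by \eqref{coc1}. In (2) we can take $u=0$. In (3) we can use the same $h'$ for both metrics.
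\end{proof}

\subsection{The absolute invariant}\label{s3.2}
Let $F(h)$ be the polynomial field that Lemma \ref{poly} associates to \eqref{mu}. We define the \emph{mass tractor} of $h$ by
\[
\bM(h):=\Pi F(h).
\]

\begin{thm}\label{main}
Let $n\geq3$ and let $k=k_n$ be as in \eqref{kn}. For every ALH metric $h$, the mass tractor $\bM(h)$ is a natural section of $S^k_0\cT[k-n]$ with the following properties.

(1) For every diffeomorphism $\Phi$ of $\barm$, we have $\bM(\Phi^*h)=(\Phi|_{\partial M})^*\bM(h)$.

(2) If $g\approx_nh$, then $\bM(h)-\bM(g)=\bX^{k-1}\otimes c(g,h)$.

(3) If $|E_h|=\cO(\rho^{n+1})$, in particular if $h$ is Einstein, then $\bM(h)=0$.

(4) If $g$ and $h$ are conformal, or if $g\approx_{n-1}h$, then $\bM(h)-\bM(g)$ is a multiple of $\bX^k$.

(5) If $n$ is even, or $n=3$, or $\partial M$ is umbilic, then
\[
\bM(h)_\ga(\xi)=m_\ga+2\xi_a\nabla_bT^{ab}+T^{ab}\xi_a\xi_b.
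\]
The trace-free symmetric tensor $T$ is natural of level $n-2$ and depends only on the conformal class of $h$.
\end{thm}
\begin{proof}
Naturality and the bound on the rank follow from Lemma \ref{poly} and Proposition \ref{proj}. Since the collar \eqref{nf} is canonical, naturality implies (1).

Suppose that $g\approx_nh$, or that $g$ and $h$ are conformal. Then both metrics lead to the same $\Rho$, also for $n=3$, and hence to the same normal scales and the same $\Pi$. By Lemma \ref{aspect}, $F(h)-F(g)$ is constant, and it equals $\sm(g,h)$ in the first case. As $\Pi$ fixes constants, we get (2) and the first half of (4). Part (3) follows from Lemma \ref{aspect}(2).

The coefficient of degree one in $\bM(h)$ is a natural vector of level $n-1$, and those of higher degree have level at most $n-2$. They thus involve only $\ga,h_1,\dots,h_{n-2}$, which completes the proof of (4).

For odd $n$, the component of type $t_*$ is given by a trace-free symmetric natural two-tensor of level one, that is, by a constant multiple of $\mathring h_1$. So (5) follows from Proposition \ref{proj} and (4).
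\end{proof}

\begin{remark}
Properties (2) and (3) determine $\bM(h)$ whenever $h$ locally agrees to order $n$ with a metric as in (3). In general there is no uniqueness. For example, one may add a multiple of $\cB\,\bX^k$. The lower bounds of the next section apply to all possible choices.
\end{remark}

\subsection{The rank is minimal}\label{s3.3}
We work on the half space $\{(x,r)\in\R^d\times\R:r\geq0\}$ with the metric $g_H=r^{-2}(dr^2+|dx|^2)$ and the coframe $\theta_0=dr/r$, $\theta_a=dx_a/r$. Repeated indices are summed from $1$ to $d$, and products of one-forms are symmetric. Let $\ka_a$ be the Lie derivative along the Killing field
\[
Z_a=x_a\big(x_b\tfrac{\partial}{\partial x_b}+r\tfrac{\partial}{\partial r}\big)-\tfrac12(|x|^2+r^2)\tfrac{\partial}{\partial x_a}.
\]
Consider the following perturbations of $g_H$, labeled by $a$, $b$ and $s$:
\[
e^{(s)}_{ab}:=r^s\big(\theta_a\theta_b-\tfrac1d\delta_{ab}\theta_c\theta_c\big),\qquad e_*:=r^n(g_H-n\theta_0^2).
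\]
By \eqref{coc1}, $\sm(g_H,g_H+te_*)=td/2$. The next lemma shows that isometries produce this mass from perturbations of lower order.

\begin{lemma}\label{model}
Put $C:=(d+2)(d-1)/d$.

(1) We have $\ka_be^{(n-2)}_{ab}=-x_be^{(n-2)}_{ab}-Cr^{n-1}\theta_0\theta_a$ and $\ka_a\ka_be^{(n-2)}_{ab}=-Ce_*$.

(2) For odd $n$, $(\ka_c\ka_c)^{k_n-2}\ka_a\ka_be^{(1)}_{ab}$ is a non-zero multiple of $e_*$.
\end{lemma}
\begin{proof}
(1) With $\chi=x_c\theta_c$ we have
\begin{align*}
\ka_ar&=x_ar,&\ka_ax_b&=x_ax_b-\tfrac12(|x|^2+r^2)\delta_{ab},\\
\ka_a\theta_0&=r\theta_a,&\ka_a\theta_b&=x_b\theta_a-\delta_{ab}(\chi+r\theta_0).
\end{align*}
These give $\ka_be^{(s)}_{ab}=(s-d)x_be^{(s)}_{ab}-Cr^{s+1}\theta_0\theta_a$, which for $s=n-2$ is the first formula. The second follows from
\[
\ka_a\big(x_be^{(n-2)}_{ab}\big)=-Cr^{n-1}\theta_0\chi,\qquad
\ka_a(r^{n-1}\theta_0\theta_a)=r^{n-1}\theta_0\chi+e_*.
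\]

(2) The map $V\mapsto\nabla^2V-Vg_H$ commutes with isometries. It sends $\varphi/r$ to $r^{-1}\operatorname{Hess}\varphi-(\partial_r\varphi)g_H$, with the Euclidean Hessian. Hence it sends $V_{ab}:=(x_ax_b-\frac1d\delta_{ab}|x|^2)/r$ to $2e^{(1)}_{ab}$, and $r^n$ to $-(n+1)e_*$. It suffices to show that our operator maps $V_{ab}$ to a non-zero multiple of $r^n$.

Put $y=|x|^2+r^2$ and $k=k_n=\frac d2+1$. The inversion $(x,r)\mapsto(x,r)/y$ turns $Z_a$ into $-\frac12\partial/\partial x_a$, $V_{ab}$ into $V_{ab}/y$, and $r^n$ into $r^ny^{-n}$. Moreover, $4rV_{ab}/y$ is the trace-free Hessian of $y\log y$ with respect to $x$. So we have to show that $\Delta_x^k(y\log y)$ is a non-zero multiple of $r^{n+1}y^{-n}$. Starting from
\[
\Delta_xy^{-s}=4s(s+1-\tfrac d2)y^{-s-1}-4s(s+1)r^2y^{-s-2},
\]
induction on the exponent gives, with rising factorials,
\[
\Delta_x^ky^{-s}=4^k\sum_{j=0}^k(-1)^j\binom kj(s)_{k+j}\,(s+j+1-\tfrac d2)_{k-j}\,r^{2j}y^{-s-k-j}.
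\]
At $s=-1$, the factor $(s)_{k+j}$ has a simple zero. For $j<k$ the second factorial vanishes too, since its last factor is $s+k-\frac d2$. Differentiating at $s=-1$ yields $\Delta_x^k(y\log y)=(-4)^k(2k-2)!\,r^{n+1}y^{-n}$.
\end{proof}

For $N\geq1$, let $\mathcal U_N$ be the set of germs at the origin of ALH metrics $h\approx_Ng_H$. All of them have the same conformal infinity. Let $\mathbb T$ be the fiber of its tractor bundle at the origin.

\begin{thm}\label{sharp}
Let $\bN:\mathcal U_N\to(\otimes^k\mathbb T)[k-n]$ be a differentiable function of a finite jet of $r^2h$ at the origin. Suppose that $\bN$ is equivariant under the isometries of $g_H$ that fix the origin, and that $\bN(h)-\bN(g_H)=\sm(g_H,h)\bX^k$ whenever $h\approx_ng_H$.

(1) If $N\leq n-2$, then $k\geq2$.

(2) If $N=1$, then $k\geq k_n$.

In particular, the rank in Theorem \ref{main} is minimal for every $n\geq3$, even among tractors without symmetries.
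\end{thm}
\begin{proof}
Let $\ell(e)=\frac d{dt}|_{t=0}\bN(g_H+te)$. This is a linear equivariant function of a finite jet, and $\ell(e_*)=\frac d2\bX^k$. Differentiating the equivariance along the flow of $Z_a$ gives $\ell(\ka_ae)=\ka_a\ell(e)$. At the origin this flow has trivial differential, and to first order it rescales the boundary metric with $\Up=t\,dx_a$. Assign the heights $2$, $1$, $0$ to the summands of $\mathbb T=\R\oplus\R^d\oplus\R$, and add heights in tensor products. By \eqref{trac}, $\ka_a$ lowers the height by one.

A summand of $\otimes^k\mathbb T$ with $i$ factors of height two and $p$ factors of height one has height $2i+p$, and $i+p\leq k$. As a representation of $SO(d)$ it is $\otimes^p\R^d$. For fixed $s$, the $e^{(s)}_{ab}$ span a copy of $S^2_0\R^d$. So the $\ell(e^{(s)}_{ab})$ have components only in summands with $p\geq2$.

By Lemma \ref{model}(1), the $\ell(e^{(n-2)}_{ab})$ do not all vanish. This proves (1), and (2) for even $n$. For odd $n$, Lemma \ref{model}(2) shows that some $\ell(e^{(1)}_{ab})$ has a non-zero component of height $n-1$. For that summand, $2k\geq(2i+p)+p\geq n+1$.
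\end{proof}

\begin{cor}\label{lead}
In the situation of Theorem \ref{main}(5), $T+\frac12\mathring h_{n-2}$ involves only $\ga$ and the $h_j$ with $j<n-2$. For odd $n$, the component of type $t_*$ of $\bM(h)$ is a non-zero constant multiple of $|\xi|^{n-3}\mathring h_1(\xi,\xi)$.
\end{cor}
\begin{proof}
Apply the preceding proof to $\bN=\bM$. By \eqref{shift}, $\ka_a$ acts on polynomials as $-\partial^a$. For reasons of level, $T$ is $\lambda\mathring h_{n-2}$ plus terms of the stated kind, for a constant $\lambda$. Since $\partial^a\partial^b(\xi_a\xi_b-\frac1d\delta_{ab}|\xi|^2)=Cd$, Lemma \ref{model}(1) gives $\lambda Cd=-Cd/2$. For odd $n$, some $\ell(e^{(1)}_{ab})$ has a non-zero part of degree $n-1$. By equivariance under rotations this part has type $t_*$.
\end{proof}

\subsection{From the mass tractor to a mass density}\label{s3.4}
If $\bM(h)=m\bX^k$, we put $c(h):=m\bX$. This is an $(n-1)$-form with values in the standard tractor bundle. By Theorem \ref{main}, it is then defined for all metrics that agree with $h$ to order $n-1$, it is equivariant under all diffeomorphisms, and it is a primitive of the cocycle.

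\begin{thm}\label{einstein}
Let $h$ be an ALH metric, with arbitrary conformal infinity.

(1) For even $n$, $c(h)$ is defined if and only if $T=0$. For odd $n$, it is defined if and only if $\partial M$ is umbilic and $T=0$.

(2) The invariant $c(h)$ is defined whenever $h$ is conformal to an ALH metric $g$ with $|E_g|=\cO(\rho^{n-1})$. If $|E_h|=\cO(\rho^{n-1})$ and $R_h+nd=\cO(\rho^n)$, then
\[
c(h)=-\tfrac1{n-2}\big(r^{-n}E_h(\nu,\nu)\big)\big|_{\partial M}\,\bX.
\]

(3) If $h\approx_ng$ on an open set on which $|E_g|=\cO(\rho^{n+1})$, then $c(h)=c(g,h)$ there. In particular, $c(h)$ agrees with the absolute invariant of \cite{CG} wherever the latter is defined.

(4) The cocycle $c(g,h)$ extends to a natural cocycle on pairs $g\approx_{n-1}h$.

(5) Neither a natural primitive as in (2) nor a natural extension as in (4) exists if the order $n-1$ is replaced by $n-2$.
\end{thm}
\begin{proof}
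Part (1) follows from Theorem \ref{main}(5) and Corollary \ref{lead}.

(2) We have $h'=e^{2u}g$ with $u=\cO(r^{n-1})$, so $|E_{h'}|=\cO(r^{n-1})$. By Theorem \ref{main}(4), it suffices to treat the case $h=h'$, which is that of the second claim. Write $\mathring E_h=r^{n-3}S$ with $S$ smooth up to the boundary, and put $\bar h=r^2h$. The divergence of trace-free symmetric tensors is conformally covariant, so the contracted Bianchi identity gives
\[
\tfrac{n-2}{2n}dR_h=\dv_h\mathring E_h=r^n\dv_{\bar h}(r^{-1}S)=-r^{n-2}S(\partial_r,\cdot)+\cO(r^{n-1}).
\]
As $dR_h=\cO(r^{n-1})$, the form $S(\partial_r,\cdot)$ vanishes on $\partial M$. Thus the $h$-norm of $E_h(\nu,\cdot)$ is of order $r^n$. For another scale, the $h$-norm of $\hat\nu-\nu$ is of order $r$. It follows that $E_h(\hat\nu,\hat\nu)-E_h(\nu,\nu)=\cO(r^{n+1})$. Hence the density $\mu_\ga(h)$ is independent of $\ga$, and $\bM(h)=F(h)=\mu_\ga(h)$.

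Part (3) follows from Theorem \ref{main}(2) and (3). For (4), define the extension by $\bM(h)-\bM(g)=\bX^{k-1}\otimes c(g,h)$, which is possible by Theorem \ref{main}(4).

(5) Each $h\in\mathcal U_{n-2}$ satisfies $|E_h|=\cO(r^{n-2})$. So $\bN(h)=c(h)$, respectively $\bN(h)=c(g_H,h)$, would contradict Theorem \ref{sharp}(1).
\end{proof}

Every conformal structure on $\partial M$ is the conformal infinity of an ALH metric $g$ with $|E_g|=\cO(\rho^{n-1})$, whether or not its obstruction tensor vanishes, see \cite[Chapter 4]{FG}. So part (2) places no restriction on the boundary.

The absolute invariant of \cite{CG} is a map on one class $\cG$ for the relation $\approx_n$. If no regularity in the dependence on $\cG$ is required, then such a map always exists.

\begin{prop}\label{class}
Let $\partial M$ be connected and let $\cG$ be any class of ALH metrics for $\approx_n$. Then the cocycle has a primitive $\cG\to\Gamma(\cT[-d])$ that is equivariant under all diffeomorphisms which preserve $\cG$.
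\end{prop}
\begin{proof}
Let $G$ be the group of conformal transformations of $\partial M$ induced by these diffeomorphisms. If $G$ preserves a scale $\ga$, then $h\mapsto\bM(h)_\ga(0)\bX$ has the required properties. The same formula works, with any $\ga$, if $\bM(h)$ is constant.

Suppose that $\bM(h)$ has degree $s$ with $1\leq s\leq n-1$. Its leading coefficient $S$ is independent of the scale and of $h\in\cG$. So $\sigma=|S|^{1/(n-s)}$ is a non-zero, continuous, $G$-invariant density of weight $-1$. By Ferrand's theorem \cite{Fer}, the conformal group of $\partial M$ preserves a scale unless $\partial M$ is conformal to $S^d$ or $\R^d$.

On $S^d$, the group $G$ preserves the finite measure $\sigma^d$, which has no atoms. A divergent sequence of M\"obius transformations has a subsequence that tends to a constant map away from one point. Hence $G$ is relatively compact and preserves a scale. On $\R^d$, the group $G$ consists of similarities. If $\varphi\in G$ had ratio $\lambda<1$, then $\sigma(x)=\lambda^i\sigma(\varphi^i(x))\to0$ for all $x$. So $G$ preserves the Euclidean metric.
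\end{proof}

\subsection{Mass integrals}\label{s3.5}
Let $\sD f=\nabla_{(a}\nabla_{b)_0}f+\Rho_{(ab)_0}f$ be the conformal-to-Einstein operator on $\cE[1]$. It is conformally invariant, and so is its formal adjoint $\sD^*T=\nabla_a\nabla_bT^{ab}+\Rho_{ab}T^{ab}$. In the situation of Theorem \ref{main}(5), put
\[
Q_\ga(h):=m_\ga-\Rho_{ab}T^{ab}.
\]
By \eqref{shift} we have $m_{\hat\ga}=m_\ga+2\Up_a\nabla_bT^{ab}+T^{ab}\Up_a\Up_b$. Together with \eqref{Rho}, this gives
\begin{equation}\label{Q}
Q_{\hat\ga}=Q_\ga+\sD^*(\om T)-\om\,\sD^*T.
\end{equation}
So if $\partial M$ is compact, $\sD^*T=0$ and $\sD f=0$, then $\int_{\partial M}fQ_\ga$ is independent of the scale, even if $T\neq0$.

Now let $(\partial M,\ga)$ be compact of constant curvature $\varepsilon$, and put $\psi=1-\varepsilon r^2/4$. Then $g=r^{-2}(dr^2+\psi^2\ga)$ is hyperbolic near the boundary. For an ALH metric $h$, the conditions of \cite{CH} amount to
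\begin{equation}\label{CHc}
h\approx_Ng\quad\text{with }N>n/2,\qquad R_h+nd=\cO(r^{n+1}).
\end{equation}
Let $V$ solve the KID equation $\nabla^2V=Vg$, and put $\eta=h-g$. With all operations taken with respect to $g$, the mass integral is
\[
H(V)=\lim_{\epsilon\to0}\int_{r=\epsilon}\big(V(\dv\eta-d\tr\eta)-\eta(\nabla V,\cdot)+(\tr\eta)\,dV\big)(\nu).
\]
This limit exists, and it does not change if $h$ is pulled back by a diffeomorphism that equals the identity modulo $\cO(r^{N+1})$, see \cite[Section 2]{CH} and \cite{Michel}.

\begin{thm}\label{mass}
If \eqref{CHc} holds, then $\partial M$ is umbilic and $\sD^*T=0$. For each solution $V$ of the KID equation, with boundary density $f=(rV)|_{\partial M}\in\Gamma(\cE[1])$, and for each scale $\hat\ga$, we have
\[
H(V)=2\int_{\partial M}f\,Q_{\hat\ga}(h).
\]
\end{thm}

For $N=n$ on the sphere this is the formula of \cite[Section 3.9]{CG}. The sign is opposite there because the boundary is oriented by the inward normal.

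\begin{proof}
Since $N\geq2$, the boundary is umbilic. After a diffeomorphism as above, $h$ has the form \eqref{nf} in the collar of $g$. Put
\[
e(r)=h(r)-\psi^2\ga\sim\textstyle\sum_{j\geq N}r^je_j,\qquad \tau=\psi^{-2}\tr_\ga e(r).
\]
Terms quadratic in $e$ are $\cO(r^{n+1})$. So \eqref{scal} gives, modulo $\cO(r^{n+1})$,
\begin{equation}\label{lin}
\begin{split}
R_h+nd={}&\big(n-nr\psi'/\psi-r\partial_r\big)r\partial_r\tau\\
&-\tfrac{d-1}dr^2\psi^{-2}(\Delta_\ga+d\varepsilon)\tau+r^2\psi^{-4}\nabla^a\nabla^b\mathring e_{ab}.
\end{split}
\end{equation}

We first show that $I:=\cB+2\sD^*T$ vanishes for all $h\approx_Ng$. As \eqref{CHc} implies $\cB=0$, this proves $\sD^*T=0$. The claim is local and independent of the scale, so we may take $g=g_H$ and $\ga$ flat. Since $2N>n$, we have $I=\sum_{j=N}^nI_j(h_j)$ for linear differential operators $I_j$ of order $n-j$. By \eqref{lin}, $\cB$ does not involve $h_n$ and contains $\nabla^a\nabla^b(\mathring h_{n-2})_{ab}$ with coefficient one. So $I_n=0$, and by Corollary \ref{lead} the operator $I_{n-2}$ vanishes on trace-free tensors.

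Suppose that $j$ is maximal with $I_j\neq0$. On metrics $h\approx_jg_H$ we then have $I=I_j(h_j)$. By Lemma \ref{change}(3), $I_j$ is a M\"obius invariant operator
\[
\cE[-j]\oplus\cE_{(ab)_0}[2-j]\to\cE[-n].
\]
The Casimir element of $\mathfrak{so}(n,1)$ acts on sections of these three bundles by the scalars $j(j-d)$, $j(j-d)+2d$ and $n$, see \cite{CS,CGS}. The first equals $n$ only for $j\in\{-1,n\}$, and the second only for $j\in\{1,n-2\}$. All these cases are excluded, so $I=0$.

We return to the scale $\ga$ of constant curvature. Let $\cN$ be the finite-dimensional space of functions on $\partial M$ whose Hessian is pure trace. For $\varphi\in\cN$, the function $\Delta_\ga\varphi+d\varepsilon\varphi$ is locally constant, so $\Delta_\ga$ preserves $\cN$. Hence the $L^2$-projection $\pi$ onto $\cN$ commutes with $\Delta_\ga$. It also annihilates double divergences of trace-free tensors. The normal part of the KID equation gives $V=r^{-1}f+r\tilde f$, and its tangential part gives $f,\tilde f\in\cN$. For $n\geq4$ we have $\cN=\ker\sD$, and for $n=3$ we have $T=-\frac12\mathring h_1=0$. So by \eqref{Q} it suffices to prove the formula for $\hat\ga=\ga$.

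Apply $\pi$ to \eqref{lin}. The result is a system of ordinary differential equations for $\pi\tau$, modulo $\cO(r^{n+1})$, with indicial roots $0$ and $n$. As $\tau=\cO(r)$, we get $\pi\tau=\cO(r^n)$, that is $\pi\tr e_j=0$ for $j<n$. The integrand of $H(V)$ is
\[
\big(Vr\partial_r\tau-(1-r\psi'/\psi)V\tau-\tau\,r\partial_rV\big)(\psi/r)^d\vol_\ga.
\]
Only $\pi\tau$ contributes to its integral, and we obtain $H(V)=n\int f\tr e_n$.

On the other hand, $Q_\ga(g)=0$ by Theorem \ref{main}(3). Since $2N>n$, the natural scalar $Q_\ga(h)$ is linear in the $e_j$. By Theorem \ref{main}(2), it contains $e_n$ as $\frac n2\tr e_n$. Commuting derivatives, which is harmless in constant curvature, we can write
\[
Q_\ga(h)=\tfrac n2\tr e_n+\sum_{j<n}\big(p_j(\Delta_\ga)\tr e_j+q_j(\Delta_\ga)\nabla^a\nabla^b(\mathring e_j)_{ab}\big)
\]
with polynomials $p_j$ and $q_j$. The sum is annihilated by $\pi$, so $\int fQ_\ga(h)=\frac n2\int f\tr e_n$.
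\end{proof}

The vanishing of $\sD^*T$ was proved locally. So, under \eqref{CHc}, equation \eqref{Q} gives $\int f(Q_{\hat\ga}-Q_\ga)=0$ for compactly supported $\om$, even if $h$ and $f$ are defined only near the support of $\om$. We conclude by showing that $N>n/2$ is the exact range for this local statement.

\begin{prop}\label{threshold}
Let $1\leq N\leq n/2$, and let $Q'$ be any natural scalar of level $n$ that contains $h_n$ as $\frac n2\tr h_n$. Then there are $h\in\mathcal U_N$ with $R_h+nd=\cO(r^{n+1})$, an affine function $f$, and a function $\om$ supported near the origin, such that $\int f(Q'_{\hat\ga}-Q'_\ga)\neq0$ for the flat scale $\ga$.
\end{prop}
\begin{proof}
We may assume $N=\lfloor n/2\rfloor$. The first variation of $Q'$ in the direction $\om$ is $\sum_{i\geq1}S_i\cdot\nabla^i\om$, with natural symmetric $i$-tensors $S_i$ of level $n-i$. They involve only the $h_j$ with $j\leq n-2$. Let $\alpha$ be the coefficient of $\dv\mathring h_{n-2}$ in $S_1$, and $\beta$ that of $\mathring h_{n-2}$ in $S_2$.

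We claim that $\alpha\neq0$. Lemma \ref{poly} turns $Q'$ into a polynomial field that satisfies the assumptions of Theorem \ref{sharp} with $k=n$. Its coefficient of degree one also contains $\dv\mathring h_{n-2}$ with the factor $\alpha$. By Lemma \ref{model}(1), the linearization of this coefficient is non-zero on some $\ka_be^{(n-2)}_{ab}$. These perturbations leave $h_j$ unchanged for $j<n-2$ and change $h_{n-2}$ by a trace-free tensor. This proves the claim.

Let $A=dx_1^2-dx_2^2$, and consider the metric \eqref{nf} given by $\tilde h(r)=\ga+sr^NA+tr^{n-N}A$. By \eqref{scal}, its scalar curvature is $-nd$ to first order in $(s,t)$, and the coefficient of $st$ in $\cB$ is $-\frac12N(n-N)|A|^2$. Fix $s$ and $t$ with $\cB\neq0$, and add $r^{n-2}\varphi(x_1)A$ to $\tilde h(r)$. Then $\cB=\varphi''+p(\varphi,\varphi')$ for a polynomial $p$ with $p(0,0)\neq0$. Solve the equation $\cB=0$ near the origin with $\varphi(0)=0$ and any prescribed $\varphi'(0)$. Let $h$ be the conformally related metric from \eqref{B}. It lies in $\mathcal U_N$ and satisfies $R_h+nd=\cO(r^{n+1})$. The $h_j$ with $j<n-2$ and $h_{n-2}-\varphi A$ have constant coefficients.

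Suppose that all the integrals in the statement vanish. Taking $f=1$ and $f=x_a$, we get at the origin
\[
\textstyle\sum_i(-1)^i\dv^iS_i=0,\qquad \sum_i(-1)^i\,i\,\dv^{i-1}S_i=0.
\]
Every term in these sums contains a derivative, in the second sum because it is a vector. For $\varphi'(0)=0$, the first equation reads $(\beta-\alpha)\varphi''(0)=0$ with $\varphi''(0)\neq0$. For $\varphi'(0)=1$, the second reads $2\beta-\alpha=0$. Hence $\alpha=0$, a contradiction.
\end{proof}

\end{document}
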